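\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\qq}{\mathfrak q}
\newcommand{\go}{\mathfrak o}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\calU}{\mathcal U}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[QR boundaries of admissible and special groups]{Quasi-redirecting boundaries of admissible groups and a CAT(0) counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{quasi-redirecting, Croke--Kleiner admissible groups, special groups, divergence}

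\begin{abstract}
The quasi-redirecting (QR) boundary of Qing and Rafi is defined under three assumptions on the space. Nguyen and Qing verified them for non-geometric 3-manifold groups, and for Croke--Kleiner admissible groups whose vertex groups are CAT(0) with omnipotent quotients. We remove both hypotheses and determine the boundary: for every admissible group it is the Baire space together with one point whose only neighborhood is the whole boundary.

We then show that the existence theorem does not extend to all non-positively curved groups. There is a compact special square complex whose fundamental group violates both QR-Assumption 1 and QR-Assumption 2. This group is finitely presented, CAT(0) and hierarchically hyperbolic. A variant has quadratic divergence and a QR poset of infinite height.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

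The Gromov boundary of a hyperbolic group is a quasi-isometry invariant, but the visual boundary of a CAT(0) group is not \cite{CK00}. Qing and Rafi \cite{QR24} proposed an invariant replacement. For quasi-geodesic rays $\alpha,\beta$ in a space $X$, write $\alpha\preceq\beta$ if there are quasi-geodesic rays with uniform constants that follow $\alpha$ for arbitrarily long times and end along $\beta$. The associated poset is denoted by $P(X)$. Under three \emph{QR-Assumptions}, recalled in Section~\ref{sec:prelim}, Qing and Rafi put a topology on $P(X)$. The result is the \emph{QR boundary} $\partial X$.

QR-Assumption 0 holds for all infinite finitely generated groups. QR-Assumptions 1 and 2 are uniformity conditions. They were checked in \cite{QR24} for the Croke--Kleiner group and for a class of relatively hyperbolic groups. Nguyen and Qing \cite{NQ25} treated non-geometric 3-manifold groups, certain admissible groups, further relatively hyperbolic groups, and right-angled Coxeter groups with planar nerve. Nguyen \cite{Ngu25} added groups of linear divergence and the remaining 3-manifold groups. In this paper we complete the case of admissible groups, and we show that non-positive curvature alone implies neither assumption.

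\subsection{Croke--Kleiner admissible groups}
Admissible groups \cite{CK02} are modeled on fundamental groups of graph manifolds; see Definition~\ref{def:adm}. By \cite[Theorem B]{NQ25}, such a group satisfies the QR-Assumptions if its vertex groups are CAT(0) and their hyperbolic quotients are omnipotent. These hypotheses serve to replace the group by a quasi-isometric CAT(0) model. We work directly in the Cayley graph and need neither of them.

\begin{introthm}\label{thm:A}
Let $G$ be any Croke--Kleiner admissible group.
\begin{enumerate}
\item $G$ satisfies the three QR-Assumptions.
\item $P(G)$ has a largest element $\infty$. The other elements are pairwise incomparable, and they correspond bijectively to the subexponential ends of the Bass--Serre tree.
\item The only neighborhood of $\infty$ in $\partial G$ is $\partial G$. The set $\partial G-\{\infty\}$ is open and is homeomorphic to the Baire space $\N^{\N}$.
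\end{enumerate}
\end{introthm}

Subexponential ends are defined in Section~\ref{sec:walls}. By (3), all admissible groups have the same compact, non-Hausdorff QR boundary. So do all non-geometric graph manifold groups, since they are virtually admissible. We prove the theorem for a larger class of graphs of groups whose vertex groups have linear divergence (Theorem~\ref{thm:general}).

\subsection{Special groups}
It is natural to expect Theorem~\ref{thm:A}(1) to hold for all CAT(0) groups. Nguyen and Qing ask for it for acylindrically hyperbolic and hierarchically hyperbolic groups \cite[Section 1.5, Question (1)]{NQ25}; see also \cite[Question D]{QR24}. It fails in all three classes.

\begin{introthm}\label{thm:B}
There is a compact special non-positively curved square complex whose fundamental group $G$ has the following properties.
\begin{enumerate}
\item QR-Assumption 1 fails: for every pair of constants $\qq$, some class in $P(G)$ contains no $\qq$--ray.
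\item QR-Assumption 2 fails for every choice of representatives of the classes.
\item $P(G)$ contains a chain of order type $\Z$.
\end{enumerate}
The group $G$ is finitely presented, CAT(0), hierarchically hyperbolic and acylindrically hyperbolic.
\end{introthm}

The theorem concerns the assumptions under which \cite{QR24} constructs the topology. It does not rule out other topologies on $P(G)$.

The mechanism is as follows. A quasi-geodesic that spirals through a chain of flats must increase its distance from the base point by a definite factor at each step. This factor can be close to $1$ only if the quasi-geodesic constants are large. We construct rays $\alpha_n\preceq\zeta$ such that any redirection of $\alpha_n$ to $\zeta$ must catch up with a ray whose scale doubles only once in every $n$ steps. To obtain all values of $n$ in one compact complex, we encode a counter machine in a hyperbolic square complex, using a variant of the constructions of Rips \cite{Rip82} and Wise \cite{Wis98}.

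\subsection{Divergence and height}
Groups of linear divergence have posets of height $1$ \cite{Ngu25}. Graph manifold groups have quadratic divergence and posets of height $2$ \cite{NQ25}. Nguyen asks whether polynomial divergence of degree $d$ forces height $d$ \cite[Question 1.5]{Ngu25}. The answer is negative.

\begin{introthm}\label{thm:C}
There is a compact non-positively curved square complex whose fundamental group has quadratic divergence and whose QR poset contains a chain of order type $\Z$.
\end{introthm}

\subsection{Open questions}
\begin{enumerate}
\item Do all right-angled Coxeter groups satisfy the QR-Assumptions?
\item Can hypothesis (H3) of Theorem~\ref{thm:general} be weakened to acylindricity?
\end{enumerate}

\subsection*{Overview}
Section~\ref{sec:prelim} restates redirection in terms of paths that need not be quasi-geodesics. Section~\ref{sec:spiral} constructs such paths. Theorem~\ref{thm:A} is proved in Section~\ref{sec:adm}. The square complexes are built in Section~\ref{sec:complex}, and Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:fail}. The last two sections do not depend on Section~\ref{sec:adm}.

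\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-redirecting boundary}
The definitions in this subsection are from \cite{QR24}. Let $X$ be a proper geodesic space with base point $\go$, and put $|x|=d(\go,x)$. For $\qq=(q,Q)$, a \emph{$\qq$--quasi-geodesic} is a path $\alpha$ with
\[
|s-t|/q-Q\le d(\alpha(s),\alpha(t))\le q|s-t|.
\]
It is a \emph{$\qq$--ray} if its domain is $[0,\infty)$ and $\alpha(0)=\go$. A \emph{ray} is a $\qq$--ray for some $\qq$.

A ray $\alpha$ can be \emph{$\qq$--redirected} to a ray $\beta$ \emph{at radius $r$} if some $\qq$--ray agrees with $\alpha$ until $\alpha$ first has norm $r$, and eventually agrees with $\beta$ up to a shift of time. We write $\alpha\preceq\beta$ if one $\qq$ works for all $r$. This is a preorder, and $P(X)$ is the poset of its equivalence classes.

\medskip
\noindent\textbf{QR-Assumption 0.} For some $\qq_0$, every point lies on a $\qq_0$--ray.

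\noindent\textbf{QR-Assumption 1.} For some $\qq_0$, every class $\bfa\in P(X)$ contains a $\qq_0$--ray $\underline a$.

\noindent\textbf{QR-Assumption 2.} For every $\bfa$ there is a function $f_\bfa$ such that each $\qq$--ray $\beta$ with $[\beta]\preceq\bfa$ can be $f_\bfa(\qq)$--redirected to $\underline a$ at every radius.
\medskip

Our counterexample to QR-Assumption 2 uses only classes strictly below $\bfa$, so it does not matter whether $[\beta]=\bfa$ is allowed there.

Put $F_\bfa(\qq)=\max\{f_\bfa(\qq)+(1,0),(4q,3Q)\}$. A neighborhood basis at $\bfa$ in $\partial X$ is given by
\[
\calU(\bfa,r)=\{\bfb\mid\text{for all $\qq$, each $\qq$--ray in $\bfb$ can be $F_\bfa(\qq)$--redirected to $\underline a$ at radius $r$}\}.
\]
The topology is invariant under quasi-isometries \cite[Theorem B]{QR24}. In particular, we may compute it with any valid choice of $\underline a$ and $f_\bfa$.

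\subsection{Surgery on escaping paths}

\begin{defn}
A path $\sigma$ is \emph{$K$--escaping} if, when it is parametrized by arc length,
\[
|\sigma(0)|+u\le K|\sigma(u)|\qquad\text{for all }u.
\]
For $U,V\subset X$, write $U\to_KV$ if there are $K$--escaping paths from points of $U$ of arbitrarily large norm to $V$. Write $U\to V$ if this holds for some $K$.
\end{defn}

The following facts follow from the triangle inequality.
\begin{itemize}
\item[(E1)] A $K$--escaping path $\sigma$ has norm at least $|\sigma(0)|/K$ throughout, and its subpaths are $K$--escaping. A $K$--escaping path followed by a $K'$--escaping path is $KK'$--escaping.
\item[(E2)] The part of a $(q,Q)$--ray after time $2qQ$ is $2q^2$--escaping.
\item[(E3)] Let $\sigma$ be $K$--escaping with $|\sigma(0)|\ge10KD$. If we move the base point by at most $D$, or add paths of length at most $D$ at the ends of $\sigma$, the result is $2K$--escaping.
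\end{itemize}

Turning a path into a quasi-geodesic by taking shortcuts is a standard device; compare \cite[Lemma 3.3]{Tra19} and its use in \cite{Ngu25}. We need a version that works at all scales at once.

\begin{lem}\label{lem:straight}
Let $\gamma\colon[0,\infty)\to X$ be $q$--Lipschitz, with $\gamma(0)=\go$ and $|\gamma(t)|\ge t/q-Q$. Then one obtains a $(2q,2q+Q)$--ray from $\gamma$ by replacing some non-overlapping subpaths $\gamma[a,b]$, $a,b\in\N$, by geodesics, and keeping the parametrization elsewhere up to shifts. Each replaced interval satisfies
\begin{equation}\label{eq:waste}
b\le2q^2a\qquad\text{and}\qquad d(\gamma(a),\gamma(b))<(b-a)/q-Q .
\end{equation}
\end{lem}

\begin{proof}
For integers $a<b$ put $c(a,b)=2q\bigl(d(\gamma(a),\gamma(b))+Q\bigr)$. To \emph{shortcut} $[a,b]$ is to replace $\gamma[a,b]$ by a geodesic run at constant speed in time $c(a,b)$. Its speed is at most $1/(2q)$. Suppose that this saves time, that is, $c(a,b)<b-a$. Then \eqref{eq:waste} holds: the second inequality is immediate, and the first follows from $c(a,b)\ge2q(b/q-qa)$.

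Among all ways to shortcut non-overlapping intervals in $[0,m]$, choose one of least total duration that uses only shortcuts which save time. Call the resulting $q$--Lipschitz path $\gamma_m$. Call a time of $\gamma_m$ \emph{marked} if it corresponds to an integer time of $\gamma$ that is not interior to a replaced interval.

Given $s<t$, let $s'\le s$ and $t'\ge t$ be the nearest marked times. Then $d(\gamma_m(s'),\gamma_m(s))\le(s-s')/(2q)+q$, and similarly for $t,t'$. By minimality,
\begin{align*}
t'-s'&\le2q\bigl(d(\gamma_m(s'),\gamma_m(t'))+Q\bigr)\\
&\le(s-s')+(t'-t)+2q\bigl(d(\gamma_m(s),\gamma_m(t))+2q+Q\bigr).
\end{align*}
Hence $\gamma_m$ is a $(2q,2q+Q)$--quasi-geodesic. By \eqref{eq:waste}, only finitely many of the possible intervals meet a given bounded set. A diagonal subsequence of $(\gamma_m)$ therefore stabilizes to the required ray.
\end{proof}

\begin{lem}\label{lem:crit}
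Let $\alpha,\beta$ be rays.
\begin{enumerate}
\item If $\alpha$ can be $(q,Q)$--redirected to $\beta$ at every radius, then $\alpha\to_{2q^2}\beta$.
\item Suppose that $\alpha,\beta$ are $(q,Q)$--rays, and that a $K$--escaping path joins a point of $\alpha$ of norm at least $2q^8K^2(r+Q)$ to $\beta$. Then $\alpha$ can be $\qq'$--redirected to $\beta$ at radius $r$, where $\qq'$ depends only on $q,Q,K$.
\end{enumerate}
In particular, $\alpha\preceq\beta$ if and only if $\alpha\to\beta$.
\end{lem}

\begin{proof}
Part (1) follows from (E2). For (2), let the path $\sigma$ have length $\ell$ and join $\alpha(s)$ to $\beta(u)$. Let $\gamma$ be the concatenation of $\alpha[0,s]$, $\sigma$ and $\beta[u,\infty)$. Since $s\le q(|\alpha(s)|+Q)$, we have $t\le qK|\gamma(t)|+qQ$ for $t\le s+\ell$. In particular $s+\ell\le q^2Ku+qQ$. For $t=s+\ell+u'-u$ with $u'\ge u$, this gives
\[
t\le q^2Ku'+qQ\le q^3K(|\gamma(t)|+2Q).
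\]
Apply Lemma~\ref{lem:straight} with the constants $(q^3K,2Q)$. By \eqref{eq:waste}, no replaced interval lies in $[0,s]$ or in $[s+\ell,\infty)$. So there are finitely many of them, and each starts after time $s/(2q^6K^2)\ge q(r+Q)$. By that time $\alpha$ has reached norm $r$.
\end{proof}

Up to the usual taming, a quasi-isometry carries rays to rays, and escaping paths far from $\go$ to escaping paths, with controlled constants. So Lemma~\ref{lem:crit} shows that each of QR-Assumptions 1 and 2 is invariant under quasi-isometries.

\section{Spiral paths in chains of wide sets}\label{sec:spiral}

Backward and forward spirals were used in \cite[Section 11]{QR24} and \cite[Section 4]{NQ25}, where they are built from Euclidean segments. By Lemma~\ref{lem:crit} a coarse version is enough.

\begin{defn}
Let $C\ge1$. A connected unbounded set $Y\subset X$ is \emph{$C$--wide} if any $x,y\in Y$ are joined by a path in $X$ of length at most $C(|x|+|y|+1)$ on which the norm is at least $\min\{|x|,|y|\}/C-C$.
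\end{defn}

By the definition of divergence \cite{DMS10}, the Cayley graph of a group of linear divergence is wide, uniformly in the base point.

\begin{lem}\label{lem:wide}
\begin{enumerate}
\item In an $\ell^1$--product of two unbounded geodesic spaces, with any base point, any two points $x,y$ are joined by a path of length at most $2(|x|+|y|)$ on which the norm is at least $\min\{|x|,|y|\}/2$.
\item Let $Y'$ be a geodesic space that is $C'$--wide for every base point. Let $Y\subset X$ be connected and at finite Hausdorff distance from a quasi-isometrically embedded copy of $Y'$. Then $Y$ is $C$--wide, where $C$ depends only on $C'$, this distance and the constants of the embedding.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\rho=\min\{|x|,|y|\}/2$, and fix a point $z$ both of whose coordinates have norm $\rho$. One coordinate of $x$ has norm at least $\rho$. Move the other coordinate to that of $z$, and then move the first. This path has length at most $|x|+2\rho$ and norm at least $\rho$. Do the same for $y$.

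(2) Choose $y_0\in Y$ with $|y_0|\le d(\go,Y)+1$. For $y\in Y$,
\[
\max\{|y_0|-1,\ (d(y_0,y)-1)/2\}\le|y|\le|y_0|+d(y_0,y).
\]
So $|y|$ is comparable to $|y_0|+d(y_0,y)$. Now use the paths in $Y'$ for a base point corresponding to $y_0$.
\end{proof}

A \emph{$C$--chain} consists of $C$--wide sets $Y_0,\dots,Y_m$ and connected unbounded sets $E_i\subset Y_{i-1}\cap Y_i$ for $1\le i\le m$.

\begin{prop}\label{prop:spiral}
For $\lambda\in(1,2]$ put $K(C,\lambda)=2C\bigl(1+8C/(\lambda-1)\bigr)$. Consider a $C$--chain and a point $x\in Y_0$ with $R=|x|\ge2C^2$.
\begin{enumerate}
\item (Backward spiral) There is a $K(C,2)$--escaping path from $x$ to any point of $Y_m$ of sufficiently large norm.
\item (Forward spiral) Suppose that a set $V$ meets every $E_i$ and contains a point of $Y_m$ of norm at least $R\lambda^m$. Then there is a $K(C,\lambda)$--escaping path from $x$ to $V$.
\end{enumerate}
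\end{prop}

\begin{proof}
Suppose first that $d(\go,E_i)\le R\lambda^{i-1}$ for all $i$, and let $z\in Y_m$ have $|z|\ge R\lambda^m$. Put $y_0=x$. By connectedness we can choose points $y_i$ of norm $R\lambda^i$, in $E_i$ for $i\le m$, and after that in $Y_m$ for as long as $R\lambda^i\le|z|$. End the sequence with $z$. Consecutive points lie in a common wide set, so we may join them as in the definition. The leg that starts at $y_i$ has length at most $4CR\lambda^i$ and norm at least $R\lambda^i/(2C)$. Summing the geometric series shows that the concatenation is a $K(C,\lambda)$--escaping path from $x$ to $z$.

For (1), put enough copies of $Y_0$ at the start of the chain, with $E_i=Y_0$ between them, that the first paragraph applies with $\lambda=2$.

For (2), let $m'$ be the least index such that $V\cap Y_{m'}$ has a point of norm at least $R\lambda^{m'}$. For $i\le m'$, the points of $V\cap E_i\subset Y_{i-1}$ have norm less than $R\lambda^{i-1}$. So the first paragraph applies to $Y_0,\dots,Y_{m'}$.
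\end{proof}

\section{QR boundary of Croke--Kleiner admissible groups}\label{sec:adm}

We prove the following statement, and check at the end of the section that it applies to admissible groups. Recall that the edges of a Bass--Serre tree are cosets of the edge groups.

\begin{thm}\label{thm:general}
Let $G$ be the fundamental group of a finite graph of finitely generated groups. Suppose that the Bass--Serre tree $T$ is minimal and is not a point, and that:
\begin{itemize}
\item[(H1)] the edge groups are infinite;
\item[(H2)] the vertex groups are undistorted and have linear divergence;
\item[(H3)] there are $k\ge1$ and $C$ such that, for any two edges whose midpoints are at distance $k$ and any $R$, the $R$--neighborhoods of the two cosets intersect in a set of diameter at most $C(R+1)$.
\end{itemize}
Then the three conclusions of Theorem~\ref{thm:A} hold for $G$.
\end{thm}

\subsection{Walls and subexponential ends}\label{sec:walls}
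Let $X$ be a Cayley graph of $G$, with $\go=1$. Fix a vertex $v_0$ of $T$. Extend $g\mapsto gv_0$ linearly over edges to an equivariant Lipschitz map $\pi\colon X\to T$, which is onto by minimality. Put $\hgt(x)=d_T(v_0,\pi(x))$.

The \emph{wall} $W_e$ of an edge $e$ is the preimage of its midpoint. The stabilizer of $e$ acts cocompactly on $W_e$. Likewise the stabilizer of a vertex $v$ acts cocompactly on the preimage of the closed ball of radius $1/2$ about $v$. Thicken these preimages by a large fixed amount. This gives connected unbounded subgraphs $X_e$ and $X_v$, at uniformly bounded Hausdorff distance from the corresponding cosets, with $W_e\subset X_e\subset X_v$ whenever $v\in e$.

By (H2) and Lemma~\ref{lem:wide}, the sets $X_v$ are uniformly wide. Thus, after enlarging $C$, every edge path in $T$ gives a $C$--chain. We may also assume that, for $e,e'$ as in (H3),
\begin{equation}\label{eq:acyl}
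d(x,y)\le C(R+1)\quad\text{whenever }x,y\in N_R(W_e)\cap N_R(W_{e'}).
\end{equation}
Using (H2), fix a ray $\zeta$ in $X_{v_0}$.

For an end $\xi\in\partial T$ and $i\ge1$, let $W_i(\xi)$ be the wall of the $ki$-th edge of $[v_0,\xi)$. Put
\[
D_i(\xi)=1+d(\go,W_i(\xi)),\qquad\delta_i(\xi)=\frac{\log D_i(\xi)}{i}.
\]
A path from $\go$ reaches these walls in order, so $D_i$ is non-decreasing. It tends to infinity because $\pi$ is Lipschitz.

\begin{defn}
The end $\xi$ is \emph{subexponential} if $\delta_i(\xi)\to0$. Let $\Xi$ be the set of such ends. A ray \emph{follows} $\xi$ if it meets every $W_i(\xi)$ and its first hitting times $\tau_i$ satisfy $(\log\tau_i)/i\to0$. This forces $\xi\in\Xi$.
\end{defn}

\begin{lem}\label{lem:times}
For each $\qq$ there is $\theta=\theta(\qq)<1$ such that every $\qq$--ray that follows an end $\xi$ satisfies
\[
\tau_i\le S_i(\xi,\qq):=\sum_{j>i}\theta^{\,j-i}D_j(\xi).
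\]
For $\xi\in\Xi$ the sequence $S_i(\xi,\qq)$ grows subexponentially, and some geodesic ray $\alpha_\xi$ follows $\xi$.
\end{lem}

\begin{proof}
Let $\gamma$ be a $\qq$--quasi-geodesic from $\go$ that meets $W_m(\xi)$, and let $i<m$. Apply \eqref{eq:acyl} to the points $\gamma(\tau_i)$ and $\go$ and the walls $W_i,W_{i+1}$:
\[
\tau_i/q-Q\le|\gamma(\tau_i)|\le C\bigl(q(\tau_{i+1}-\tau_i)+D_{i+1}\bigr).
\]
With $A=Cq^2+qQ$ and $\theta=A/(A+1)$, we get $\tau_i\le\theta(\tau_{i+1}+D_{i+1})$. Hence
\begin{equation}\label{eq:iter}
\tau_i\le\theta^{\,m-i}\tau_m+S_i(\xi,\qq).
\end{equation}
If $\gamma$ follows $\xi$, let $m\to\infty$ to obtain the first claim. The sequence $S_i$ is subexponential whenever $D_i$ is.

A shortest geodesic from $\go$ to $W_m$ has $\tau_m\le D_m$. By \eqref{eq:iter} it has $\tau_i\le2S_i(\xi,(1,0))$ for $i<m$. A subsequential limit of these geodesics follows $\xi$.
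\end{proof}

\begin{lem}\label{lem:close}
Given $\xi\in\Xi$, $\qq$ and $R$, there is $m$ with the following property. If a $\qq$--ray $\beta$ meets $W_m(\xi)$ by time $S_m(\xi,\qq)+1$, then some $x\in\beta$ has $|x|\ge R$ and $d(x,\alpha_\xi)\le|x|/4$.
\end{lem}

Note that a shortest geodesic from such a point $x$ to $\alpha_\xi$ is $2$--escaping in both directions.

\begin{proof}
Let $\tau_i$ and $t_i$ be the first hitting times of $\beta$ and $\alpha_\xi$. Put $w_i=\tau_i+t_i$, $x_i=\beta(\tau_i)$ and $d_i=d(x_i,\alpha_\xi(t_i))$. If $w_{i+1}\le(1+\varepsilon)w_i$, then \eqref{eq:acyl} gives
\[
d_i\le C+Cq\varepsilon w_i,\qquad\text{while}\qquad w_i\le q(|x_i|+Q)+|x_i|+d_i .
\]
Fix $\varepsilon=\varepsilon(\qq)>0$ so small that these imply $d_i\le|x_i|/8+C'$, with $C'=C'(\qq)$. Since $|x_i|\ge D_i-1\to\infty$, there is $i_0$, independent of $\beta$, such that $x=x_i$ works for any such $i\ge i_0$. We may assume that $D_{i_0}\ge2$, so $w_{i_0}\ge1$.

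If there is no such $i$ in $[i_0,m)$, then $(1+\varepsilon)^{m-i_0}\le w_m\le S_m(\xi,\qq)+1+t_m$. This fails for large $m$, because the right side is subexponential.
\end{proof}

\begin{lem}\label{lem:slow}
For every $A>0$ there are $K$ and $R$ with the following property. If a ray $\beta$ contains a point $z$ with $|z|\ge R$ and $\hgt(z)\le A\log|z|$, then a $K$--escaping path joins a point of $\zeta$ of norm $|z|^{1/3}$ to $\beta$.
\end{lem}

\begin{proof}
The edges whose midpoints lie on $[v_0,\pi(z)]$ define a chain $X_{v_0},\dots,X_{v_m}$ with $z\in X_{v_m}$ and $m\le A\log|z|+1$. The ray $\beta$ meets the walls of all these edges. For $\lambda=\min\{2,e^{1/(3A)}\}$ and $|z|\ge8$ we have $|z|^{1/3}\lambda^m\le2|z|^{2/3}\le|z|$. Apply Proposition~\ref{prop:spiral}(2).
\end{proof}

\subsection{The poset}

\begin{prop}\label{prop:poset}
There is a function $f$ such that the following hold for every $\qq$--ray $\beta$.
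\begin{enumerate}
\item $\beta$ can be $f(\qq)$--redirected to $\zeta$ at every radius.
\item For $\xi\in\Xi$, we have $\beta\preceq\alpha_\xi$ if and only if $\beta$ follows $\xi$. In that case $[\beta]=[\alpha_\xi]$, and $\beta$ can be $f(\qq)$--redirected to $\alpha_\xi$ at every radius.
\item If $\zeta\not\preceq\beta$, then $\pi\circ\beta$ converges to an end, and $\beta$ follows that end and no other.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Any point of $\beta$ lies in some $X_v$. Apply Proposition~\ref{prop:spiral}(1) to the chain given by $[v,v_0]$, and then Lemma~\ref{lem:crit}.

(2) Suppose that $\beta$ can be $\qq'$--redirected to $\alpha_\xi$ at every radius. Each redirecting ray ends along $\alpha_\xi$, so it follows $\xi$. By Lemma~\ref{lem:times} it meets $W_i(\xi)$ by time $S_i(\xi,\qq')$. For large radius it still agrees with $\beta$ at that time. Hence $\beta$ follows $\xi$.

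Conversely, if $\beta$ follows $\xi$, then Lemmas~\ref{lem:times} and~\ref{lem:close} give $\beta\to_2\alpha_\xi$ and $\alpha_\xi\to_2\beta$. Now apply Lemma~\ref{lem:crit}.

(3) By Lemma~\ref{lem:slow}, $\hgt(\beta(t))/\log t\to\infty$. So $\pi\circ\beta$ leaves every ball of $T$ for good, and it converges to an end $\xi$. Fix $\varepsilon>0$. For large $i$ we have $\hgt(\beta(t))>ki$ for all $t\ge e^{\varepsilon i}$, and so $\beta$ meets $W_i(\xi)$ before time $e^{\varepsilon i}$. Thus $\beta$ follows $\xi$. It meets only finitely many walls of any other end.
\end{proof}

The ray $\zeta$ follows no end, since $\hgt$ is bounded on it. So $\zeta\not\preceq\alpha_\xi$, and $\pi\circ\alpha_\xi$ converges to $\xi$. Therefore $P(X)$ consists of the largest element $\infty=[\zeta]$ and the distinct, pairwise incomparable classes $\bfa_\xi=[\alpha_\xi]$, $\xi\in\Xi$. QR-Assumptions 1 and 2 hold with the representatives $\zeta,\alpha_\xi$ and the single function $f$. QR-Assumption 0 is \cite[Lemma 2.5]{QR24}. This proves the first two conclusions of Theorem~\ref{thm:general}.

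\subsection{The topology}
If $r\le\max\{q,Q\}$, a $(q,Q)$--ray can be redirected to any geodesic ray at radius $r$ by returning to $\go$, with constants that depend only on $(q,Q)$. We enlarge $f$ to cover this case as well, and we write $F$ for the resulting function $F_\bfa$.

Let $(\xi|\eta)$ be the length of $[v_0,\xi)\cap[v_0,\eta)$. Define a metric on $\Xi$ by
\[
\rho(\xi,\eta)=2^{-(\xi|\eta)}+\sup_j|\delta_j(\xi)-\delta_j(\eta)|.
\]

\begin{prop}\label{prop:top}
The only neighborhood of $\infty$ is $\partial X$. For $\xi\in\Xi$, the sets $\{\bfa_\eta\mid\rho(\xi,\eta)<\varepsilon\}$ form a neighborhood basis at $\bfa_\xi$.
\end{prop}

\begin{proof}
The first claim follows from Proposition~\ref{prop:poset}(1).

\emph{Each $\calU(\bfa_\xi,r)$ contains a $\rho$--ball.} Let $r\ge1$ and $\qq_r=(r,r)$. Take $m$ from Lemma~\ref{lem:close} for $\qq_r$ and $R=16r^9$. Each $D_j$ is locally constant on $\partial T$, and $D_j(\eta)\le e^{j\rho(\xi,\eta)}D_j(\xi)$. By dominated convergence, all $\eta$ in some ball about $\xi$ satisfy
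\[
W_m(\eta)=W_m(\xi),\qquad S_m(\eta,\qq_r)\le S_m(\xi,\qq_r)+1 .
\]
Let $\beta\in\bfa_\eta$ be a $(q,Q)$--ray. If $q,Q\le r$, then Lemmas~\ref{lem:times}, \ref{lem:close} and~\ref{lem:crit}(2) show that $\beta$ can be $f(q,Q)$--redirected to $\alpha_\xi$ at radius $r$. Otherwise this holds by our enlargement of $f$. So $\bfa_\eta\in\calU(\bfa_\xi,r)$.

\emph{Each $\rho$--ball contains some $\calU(\bfa_\xi,r)$.} Fix a large $A$, and take $K$ from Lemma~\ref{lem:slow}. Let $\qq_1$ be the constants that Lemma~\ref{lem:crit}(2) gives for redirecting $\zeta$ to a geodesic ray along a $K$--escaping path. We may assume that $\zeta$ is a $\qq_1$--ray. Since $\zeta\not\preceq\alpha_\xi$, there is $r_0$ such that $\zeta$ cannot be $F(\qq_1)$--redirected to $\alpha_\xi$ at radius $r_0$. So for $r\ge r_0$, no class in $\calU(\bfa_\xi,r)$ contains a $\qq_1$--ray that agrees with $\zeta$ up to radius $r_0$.

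In particular $\infty\notin\calU(\bfa_\xi,r)$. By Lemma~\ref{lem:slow} there is also a constant $R$, independent of $r\ge r_0$, such that
\[
\hgt(\alpha_\eta(t))>A\log t\qquad\text{whenever }t\ge R\text{ and }\bfa_\eta\in\calU(\bfa_\xi,r).
\]
Thus after time $T_j=\max\{R,e^{kj/A}\}$ the path $\pi\circ\alpha_\eta$ stays beyond the $kj$-th edge of $[v_0,\eta)$. This gives $D_j(\eta)\le1+T_j$. Choose $j_0\ge A$, independent of $\eta$ and $r$, such that $\delta_j(\eta)$ and $\delta_j(\xi)$ are at most $2k/A$ for all $j\ge j_0$.

Now choose $m$ with $d(\go,W_m(\xi))>T_{j_0}$, and take $r\ge\max\{r_0,S_m(\xi,F(1,0))\}$. Applying Lemma~\ref{lem:times} to a ray that redirects $\alpha_\eta$ to $\alpha_\xi$ at radius $r$, we see that $\alpha_\eta$ meets $W_m(\xi)$. It does so after time $T_{j_0}$, so $(\xi|\eta)\ge kj_0$. Hence $\rho(\xi,\eta)\le2^{-A}+2k/A$, which is as small as we like.
\end{proof}

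\begin{prop}\label{prop:baire}
The space $(\Xi,\rho)$ is homeomorphic to $\N^\N$.
\end{prop}

\begin{proof}
By the Alexandrov--Urysohn theorem \cite[Theorem 7.7]{Kec95}, it suffices to show that $\Xi$ is non-empty, Polish and zero-dimensional, and that no point has a compact neighborhood.

The map $\xi\mapsto(\xi,(\delta_j(\xi))_j)$ identifies $\Xi$ with a subset of $\partial T\times c_0$. This subset is closed because each $\delta_j$ is locally constant. So $\Xi$ is Polish. The supremum in $\rho$ is attained, so $\rho$ takes only countably many values. Hence there are arbitrarily small clopen balls about each point.

Since $G$ is finitely generated and fixes no vertex, some $g\in G$ acts on $T$ with an axis $\Lambda$. For $x\in G$, consider the path through the points $xg^j$, $j\in\Z$. It shows that
\begin{equation}\label{eq:axis}
d(x,W_e)=O\bigl(1+d_T(\pi(x),e)\bigr)\qquad\text{for all edges }e\subset x\Lambda,
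\end{equation}
uniformly in $x$. In particular the ends of $x\Lambda$ lie in $\Xi$, so $\Xi\neq\emptyset$.

Fix $\xi\in\Xi$ and $\varepsilon>0$. Let $e_l$ be the $kl$-th edge of $[v_0,\xi)$. For large $l$ we have $D_l(\xi)<e^{\varepsilon l}$, so $X_{e_l}$ has a vertex $x_l$ whose norm is within $1$ of $e^{\varepsilon l}$. The line $x_l\Lambda$ has a point $p_l$ at bounded distance from $e_l$. Choose an end $\eta_l$ of this line such that $p_l\in[v_0,\eta_l)$. Then $(\xi|\eta_l)\ge kl-O(1)$.

By \eqref{eq:axis}, $D_j(\eta_l)\le e^{\varepsilon l}+O(j)$ for $j\ge l-O(1)$. By \eqref{eq:axis} and by \eqref{eq:acyl} applied to $x_l$ and $\go$, we also have $e^{\varepsilon l}=O(D_j(\eta_l))$ for some $j=l+O(1)$. It follows that $\rho(\xi,\eta_l)\to\varepsilon$. Since $\eta_l\to\xi$ in $\partial T$, this sequence has no $\rho$--convergent subsequence. As $\varepsilon$ is arbitrary, no neighborhood of $\xi$ is compact.
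\end{proof}

Propositions~\ref{prop:top} and~\ref{prop:baire} complete the proof of Theorem~\ref{thm:general}.

\subsection{Proof of Theorem~\ref{thm:A}}
We phrase the definition from \cite{CK02} in terms of stabilizers in the Bass--Serre tree $T$.

\begin{defn}\label{def:adm}
A group is \emph{admissible} if it is the fundamental group of a finite graph of groups, with at least one edge, such that:
\begin{enumerate}
\item each vertex stabilizer $G_v$ has center $Z_v\cong\Z$, the quotient $Q_v=G_v/Z_v$ is non-elementary hyperbolic, and each edge stabilizer is isomorphic to $\Z^2$;
\item distinct edges of $T$ at a common vertex have non-commensurable stabilizers;
\item for each edge $e=[v,w]$, the groups $Z_v\cap G_e$ and $Z_w\cap G_e$ generate a finite index subgroup of $G_e$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We check the hypotheses of Theorem~\ref{thm:general}. All vertices of $T$ have infinite valence, so $T$ is minimal, and (H1) is clear. The vertex groups are undistorted by \cite[Theorem 3.10 and Corollary 3.11]{MN24}. A central extension of a hyperbolic group $Q_v$ by $\Z$ is quasi-isometric to $Q_v\times\Z$ \cite{Ger92,NR97}, so it has linear divergence. This is (H2).

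We prove (H3) with $k=2$. By condition (2), $Z_v$ fixes every edge at $v$, and the images in $Q_v$ of the incident edge groups form an almost malnormal family of two-ended subgroups. In a hyperbolic group, distinct cosets of such a family are uniformly quasiconvex and have uniformly bounded projections to one another. So the points of one coset that lie within $R$ of another form a set of diameter $O(R+1)$.

Let $e',e,e''$ be consecutive edges, where $e=[v,w]$. Up to translation there are finitely many choices of $e$. Every path from $W_{e'}$ to $W_{e''}$ meets $W_e$. It therefore suffices to bound $d(a,b)$ for $a,b\in G_e$ that lie within $O(R+1)$ of both $W_{e'}$ and $W_{e''}$. As $G_v$ is undistorted, the previous paragraph shows that the images of $a$ and $b$ are at distance $O(R+1)$ in $Q_v$, and hence in $G_e/Z_v$. The same holds in $G_e/Z_w$. By condition (3), the map $G_e\to G_e/Z_v\times G_e/Z_w$ is an injection of finitely generated abelian groups, and so a quasi-isometric embedding. Thus $d(a,b)=O(R+1)$.
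\end{proof}

\section{Construction of the square complexes}\label{sec:complex}

We build square complexes $\Sigma_0\subset\Sigma_1\subset\dots\subset\Sigma_4$, each with one vertex. We write $G_i=\pi_1(\Sigma_i)$. The $1$--skeleton $X_i$ of $\widetilde\Sigma_i$ is a Cayley graph of $G_i$, with $\go=1$. Each oriented edge $e$ of $\Sigma_i$ gives two vertices of the link, its initial end $e^-$ and its terminal end $e^+$.

We use standard facts on cube complexes; see \cite{HW08,Wis12}. A square complex is non-positively curved if its links have no cycles of length less than $4$. A map that embeds each link as a full subgraph is a local isometry, and it lifts to a convex embedding of universal covers. Given a convex subcomplex $Y$, each vertex $u$ has a unique nearest vertex in $Y$, its \emph{gate}, which lies on a geodesic from $u$ to any vertex of $Y$. Consequently, if a convex subcomplex contains $u$ and meets $Y$, then it contains the gate of $u$.

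\subsection{A hyperbolic complex}
Indices $j,k,l$ lie in $\Z/4=\{0,1,2,3\}$. Put $m_j=2$ for $j$ even and $m_j=1$ for $j$ odd. Fix a large integer $p$. The \emph{letters} are $s_j$, $a_j$, and the elements of four disjoint alphabets $B_j=\{b_{j,i}\mid i\in\Z/p\}$. Put $B=\bigcup_jB_j$. The \emph{words of type $j$} are
\begin{align}
&s_k\,b_{j,i}\,s_k^{-1}&&(k\ne j,\ i\in\Z/p),\tag{R1}\\
&s_ks_ls_k^{-1}s_l^{-1}&&(k<l,\ \ k,l\ne j),\tag{R2}\\
&s_{j+1}\,a_j\,s_{j-1}^{-m_j}.\tag{R3}
\end{align}
For each word $U$ of type $j$ we impose a relation $U=W_U$, where $W_U$ is a positive word in $B_j$ of length $7|U|+12$, chosen as follows.

The words of type $j$ fall into seven families: three families (R1) indexed by $i$, and four single words, to which we give the index $i=0$. Assign to each family a list $d_1,d_2,\dots$ of $7|U|+11$ powers of $2$, using no power twice overall. Take $p$ greater than four times each of these powers. For the member $U$ of index $i$, put
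\[
W_U=b_{j,i}\;b_{j,i+d_1}\;b_{j,i+d_1+d_2}\cdots .
\]

Each relation is realized by a disc made of squares. Start with a path labeled $U$, and attach one square along each of its edges. Between consecutive squares insert a fan of three squares around their common vertex. At each end of the path add a fan of four squares. The result is a chain of $4|U|+5$ squares with no interior vertex, and each vertex of the path is a corner of five squares. The rest of the boundary has length $7|U|+12$, and we label it $W_U$. Let $\Sigma_0$ be the rose on the letters with these discs attached. The interior edges of the discs are further edges of $\Sigma_0$.

\begin{lem}\label{lem:hyp}
The link of $\Sigma_0$ has no cycle of length less than $5$. Each end of a letter $s_j$ or $a_j$ is at distance at least $5$ from all other ends of letters. The group $G_0$ is hyperbolic, and $E=\langle a_0,a_1,a_2,a_3\rangle$ is free, quasiconvex and malnormal.
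\end{lem}

\begin{proof}
The link consists of arcs that join ends of letters, one arc for each boundary vertex of each disc. Vertices of $U$ give \emph{long} arcs, of length $5$. The ends of $s_j$ and $a_j$ meet only long arcs. Interior vertices of $W_U$ give \emph{short} arcs, which join some $b_{j,i}^+$ to some $b_{j,i+d}^-$.

The short arcs form a bipartite graph. It has no double edge, because $d$ determines the family and the position in the word, and then $i$ determines the member. A cycle of four short arcs would give powers of $2$ with $d+d''\equiv d'+d'''\pmod p$ and $d\ne d',d'''$. By the choice of $p$ this congruence is an equality. That is impossible, since a sum of two powers of $2$ determines the summands. This proves the claims about the link.

Now give each square the metric of a regular hyperbolic quadrilateral with angles $2\pi/5$. Then $\widetilde\Sigma_0$ is CAT$(-1)$, and the cosets of $E$ span disjoint convex trees. A non-trivial element has a unique axis, which lies in every such tree that it preserves. So it preserves at most one of them.
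\end{proof}

\subsection{The counter machine}
Let $H=\langle B\rangle\le G_0$. Let $\epsilon_0,\dots,\epsilon_3$ be the unit vectors of $\N^4$, where $0\in\N$. We define a labeled complex $Z$. Its vertices are the $v\in\N^4$ with at least one zero coordinate. It has the following edges:
\begin{itemize}
\item an $s_k$--edge from $v$ to $v+\epsilon_k$, whenever both are vertices;
\item a loop at $v$ for each letter of $B_j$, whenever $v_j=0$;
\item an $a_j$--edge from $v+\epsilon_{j+1}$ to $v+m_j\epsilon_{j-1}$, whenever $v_j=0$.
\end{itemize}
If $v_j=0$ and $U$ has type $j$, then both $U$ and $W_U$ label closed paths at $v$. For each such pair $(v,U)$ we attach a copy of the disc for $U=W_U$.

For $n\ge1$ put $p_n=s_0^ns_1$, and let $\beta_n$ be the path from $\go$ labeled
\begin{equation}\label{eq:beta}
p_n\cdot a_3^n\,a_0\;a_1^n\,a_2^2\;a_3^n\,a_0^4\;a_1^n\,a_2^8\cdots .
\end{equation}
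By Lemma~\ref{lem:hyp}, any reduced word in the letters $s_j,a_j$ labels a convex geodesic. In particular $\beta_n$ is a convex geodesic ray.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item The map $Z\to\Sigma_0$ is a local isometry. So $\widetilde Z$ is a convex subcomplex of $\widetilde\Sigma_0$, with $\go$ lying over $0$.
\item The vertices of $\widetilde Z$ over $0$ are exactly the elements of $H$.
\item The ray $\beta_n$ lies in $\widetilde Z$. Its tail from $p_n$ is the intersection of $\widetilde Z$ with the tree spanned by $p_nE$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each vertex has at most one incoming and one outgoing edge with a given letter. Hence a disc of $Z$ is determined by its label and by the position of any one of its boundary vertices, and the map is injective on links. The image of the link of $v$ is a union of ends of letters and of whole arcs. It can fail to be full only at an arc of length $1$. Such an arc is short, so it joins two ends of letters of some $B_j$ and comes from a word of type $j$. If these ends occur at $v$, then $v_j=0$, and the corresponding disc at $v$ supplies the arc.

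(2) Every letter of $B$ labels a loop at $0$, which gives one inclusion. For the other, call a path in $Z$ \emph{monotone} if its label is a positive word in the $s_k$. We prove two statements by induction on $\sum_kv_k$. First, the coset $HP$ is the same for all labels $P$ of monotone paths from $0$ to $v$; we call it $\kappa(v)$. Second, $\kappa(v)b=\kappa(v)$ for all $b\in B_j$ if $v_j=0$.

Both hold at $0$. Let $v\neq0$ and $v_j=0$. Two monotone paths to $v$ with the same last letter give the same coset, by induction. If their last letters are $s_k\ne s_l$, then $k,l\ne j$. For $v'=v-\epsilon_k-\epsilon_l$, relation (R2) and the second statement give $\kappa(v')s_ks_l=\kappa(v')s_ls_k$. This proves the first statement. Next write $v=v''+\epsilon_k$, so that $k\neq j$. By (R1), for some word $W$ in $B_j$,
\[
\kappa(v)b=\kappa(v'')s_kb=\kappa(v'')Ws_k=\kappa(v).
\]
This completes the induction.

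In the same way (R3) gives $\kappa(v+\epsilon_{j+1})a_j=\kappa(v+m_j\epsilon_{j-1})$ when $v_j=0$. Thus $\kappa$ is compatible with every edge labeled by a letter. The label $g$ of a closed path at $0$ therefore satisfies $Hg=H$.

(3) The word $p_n$ leads from $0$ to $(n,1,0,0)$, and for $m\ge1$ there are paths
\[
(n,m,0,0)\xrightarrow{a_3^n}(0,m,n,0)\xrightarrow{a_0^m}(0,0,n,2m)\xrightarrow{a_1^n}(n,0,0,2m)\xrightarrow{a_2^{2m}}(n,4m,0,0).
\]
So $\beta_n\subset\widetilde Z$. Along these paths $v_0+v_2>0$ and $v_1+v_3>0$. Hence exactly one $j$ has $v_j=0\ne v_{j+1}$, and exactly one has $v_j=0\ne v_{j-1}$. Each of these vertices thus has one outgoing $a$--edge and at most one incoming $a$--edge, and $(n,1,0,0)$ has no incoming one. The intersection in question is convex, hence connected, and it consists of $a$--edges. So it is the tail of $\beta_n$.
\end{proof}

\subsection{Attaching flats}
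Each of the remaining complexes is obtained from the previous one by adding loops, and one square for each listed relation.
\begin{itemize}
\item[$\Sigma_1$:] Add $y$, and $y_e,y_e'$ for $e\in\{a_1,a_3\}$, with
\[
[y,a_0]=[y,a_2]=[y,y_e]=[y,y_e']=1,\qquad y_e\,e=e\,y_e'.
\]
\item[$\Sigma_2$:] Add $x$, and $x_e,x_e'$ for $e\in B$, with $[x,x_e]=[x,x_e']=1$ and $x_e\,e=e\,x_e'$.
\item[$\Sigma_3$:] Add $c$, with $xc=cy$.
\item[$\Sigma_4$:] Add $z$, and $z_e,z_e'$ for every edge $e$ of $\Sigma_3$, with $[z,z_e]=[z,z_e']=1$ and $z_e\,e=e\,z_e'$.
\end{itemize}
The complex $\Sigma_4$ is used only for Theorem~\ref{thm:C}.

In the link, a commutator joins both ends of one generator to both ends of the other. A relation $ue=eu'$ joins $u^\pm$ to $e^-$, and $(u')^\pm$ to $e^+$. At each stage, no edge is added between old vertices of the link, no multiple edge is created, and the neighbors of each new vertex are pairwise non-adjacent. So each $\Sigma_i$ is non-positively curved, and $\widetilde\Sigma_i$ is convex in $\widetilde\Sigma_{i+1}$.

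We identify cosets such as $g\langle y\rangle$ with the subcomplexes they span. Consider an edge from $g$ to $ge$, where $e\in\{a_1,a_3\}$. The flats $g\langle y,y_e\rangle$ and $ge\langle y,y_e'\rangle$ are joined by a strip of squares. The union of the two flats and the strip is the product of an unbounded tree with a line, and it is convex by the description of the link. We call it the \emph{$y$--block} of the edge. It contains the lines $g\langle y\rangle$ and $ge\langle y\rangle$. In the same way, edges labeled by $B$ have \emph{$x$--blocks}, and edges with labels from $\Sigma_3$ have \emph{$z$--blocks}. By Lemma~\ref{lem:wide}, blocks and convex flats are uniformly wide.

Let $A\le G_1$ be generated by $E$ and the new loops of $\Sigma_1$. These loops and the new squares form a locally convex subcomplex, and $G_1=G_0*_EA$. A hyperbolic group is hyperbolic relative to any malnormal quasiconvex subgroup \cite[Theorem 7.11]{Bow12}. Amalgamating a finitely generated group along a peripheral subgroup gives a group that is hyperbolic relative to the new factor \cite[Theorem 0.1(2)]{Dah03}. Hence
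\begin{equation}\label{eq:relhyp}
G_1\text{ is hyperbolic relative to }A.
\end{equation}

\begin{lem}\label{lem:special}
The complex $\Sigma_3$ has a special finite cover.
\end{lem}

\begin{proof}
Call $x,y,x_e,x_e',y_e,y_e'$ the \emph{vertical} edges. Every square outside $\Sigma_0$ has one or two pairs of opposite vertical sides, and the sides in a pair point the same way. Collapsing the vertical directions retracts $\Sigma_3$ onto $\Sigma_0\vee c$.

Let $\Sigma^\flat\subset\Sigma_3$ be the union of $\Sigma_0\vee c$ with the points all of whose vertical coordinates lie in $[0,1/3]$. After rescaling, this is a square complex. The link of its original vertex is a subgraph of the link of $\Sigma_3$, and its other links are stars. So $\Sigma^\flat$ is non-positively curved. It deformation retracts to $\Sigma_0\vee c$, so its fundamental group $G_0*\Z$ is hyperbolic. By Agol's theorem \cite[Theorem 1.1]{Ago13} it has a special finite cover $\widehat\Sigma^\flat$. Using the retraction, extend this to a finite cover $\widehat\Sigma$ of $\Sigma_3$ in which all vertical edges lift to loops.

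Match each vertical loop of $\widehat\Sigma$ with its initial third. Two oriented edges of $\widehat\Sigma$ are then parallel exactly when the matching edges of $\widehat\Sigma^\flat$ are. Also, the two ends of a vertical loop have the same neighbors in the link. Suppose that $\widehat\Sigma$ had a hyperplane that is one-sided, self-crossing or directly self-osculating, or a pair of inter-osculating hyperplanes. Replacing terminal ends of vertical loops by initial ends would give the same configuration in $\widehat\Sigma^\flat$. So $\widehat\Sigma$ is special.
\end{proof}

\subsection{Gates}

\begin{lem}\label{lem:gate}
Let $Y$ be a convex subcomplex of a CAT(0) square complex, and let $u,v$ be vertices. Suppose that a geodesic between their gates has two consecutive edges such that no edge outside $Y$ at their common vertex spans a square with each of them. Then $d(u,v)\ge d(u,Y)+d(v,Y)$.
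\end{lem}

\begin{proof}
If no hyperplane separates both $u$ and $v$ from $Y$, the inequality follows by counting hyperplanes. Otherwise choose such a hyperplane $J$ closest to $Y$. Its carrier meets $Y$. The union of the carrier with the halfspace containing $u$ and $v$ is convex, so it contains both gates. Hence the gates lie in the carrier, and so does every geodesic between them. The edges dual to $J$ along the given geodesic contradict the hypothesis.
\end{proof}

A continuous path in a graph traces out an edge path of no greater length. We use this without comment below.

\begin{lem}\label{lem:morse}
For each $\qq$ there is $D$ such that every $\qq$--quasi-geodesic in $X_2$ with endpoints in $X_1$ stays within $D$ of $X_1$. The same holds for $X_3\subset X_4$.
\end{lem}

\begin{proof}
Let $Y$ be the smaller space. In both cases each new vertex of the link is adjacent to at most one old vertex. So Lemma~\ref{lem:gate} applies whenever the gates are at distance at least $2$.

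Fix an integer $\Delta\ge2q^2$. Consider a subpath of duration $T$ that stays at distance at least $\Delta$ from $Y$ and has endpoints at distance exactly $\Delta$. Cut it into at most $qT/\Delta+1$ edge paths of length at most $\Delta$. The ends of each piece have gates at distance at most $1$. Hence $T/q-Q\le2\Delta+qT/\Delta+1$, which bounds $T$.
\end{proof}

\section{Failure of the QR-Assumptions}\label{sec:fail}

Let $\zeta$ be the ray labeled $xxx\cdots$, and let $\alpha_n$ be the ray labeled $p_nyyy\cdots$. Both are convex geodesic rays in $X_2$.

\subsection{The cost of redirecting}

\begin{prop}\label{prop:key}
The following hold in $X_2$.
\begin{enumerate}
\item $\alpha_n\to\zeta$ for every $n$.
\item $\zeta\not\to\alpha_n$ for every $n$.
\item For each $K$, only finitely many $n$ satisfy $\alpha_n\to_K\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Call $a_1,a_3$ \emph{odd} and $a_0,a_2$ \emph{even}. Build a chain along the tail of $\beta_n$. For each odd edge take its $y$--block. For each maximal power of an even letter $a_j$, starting at a vertex $g$, take the flat $g\langle a_j,y\rangle$. Consecutive sets share a line $g\langle y\rangle$ with $g\in\beta_n$, and the first set contains the tail of $\alpha_n$.

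By \eqref{eq:beta}, the $l$-th flat has index less than $l(n+1)$ in the chain, and it contains a vertex of $\beta_n$ of norm at least $2^{l-1}$. Put $\lambda=2^{1/(2n+2)}$. For any $R$ we have $R\lambda^{l(n+1)}\le2^{l-1}$ once $l$ is large. By Proposition~\ref{prop:spiral}(2), every far point of $\alpha_n$ is joined to a far vertex $g$ of $\beta_n$ by an escaping path whose constant depends only on $n$.

Let $g$ lie over $v\in Z$, and let $P$ label a monotone path from $0$ to $v$. Then $h=gP^{-1}$ lies in $H$ by Lemma~\ref{lem:Z}. The label of $\beta_n$ up to $g$, followed by $P^{-1}$, is a reduced word in the letters $s_j,a_j$. So it is geodesic, and the path from $g$ to $h$ is $1$--escaping.

Finally, join $h$ to $\go$ by a path with labels in $B^{\pm1}$. The $x$--blocks of its edges form a chain. The first contains $h$ and the last contains $\zeta$. Proposition~\ref{prop:spiral}(1) and (E1) now give $\alpha_n\to\zeta$.

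(2) A $\qq$--ray that ends along $\alpha_n\subset X_1$ stays within $D(\qq)$ of $X_1$, by Lemma~\ref{lem:morse}. But $d(x^r,X_1)=r$, since the ends of $x$ have no neighbor in the link of $\Sigma_1$. So $\zeta\not\preceq\alpha_n$.

(3) Suppose that $\alpha_n\to_K\zeta$. By Lemma~\ref{lem:crit} there is $(q,Q)$, depending only on $K$, with the following property. For each large integer $r$, some $(q,Q)$--ray $\gamma$ agrees with $\alpha_n$ on $[0,r]$ and ends along $\zeta$.

\smallskip
\emph{Step 1: the last vertex $h$ of $\gamma$ in $X_1$ belongs to $H$.}
Killing the new generators gives $G_2=N\rtimes G_1$. By the presentation, $N$ is the right-angled Artin group on the graph obtained from the $B$--labeled subgraph of $X_1$ by subdividing each edge once. The vertex $g$ stands for $gxg^{-1}$, and the midpoint of the edge from $g$ to $ge$ stands for $gx_eg^{-1}$. So $N$ is a free product of groups $N_{gH}$, indexed by the cosets $gH\in G_1/H$.

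Write a vertex of $X_2$ as $\nu g$, with $\nu\in N$ and $g\in G_1$. Crossing an edge either leaves $\nu$ unchanged or multiplies it on the right by an element of $N_{gH}$. So while $\nu\ne1$, the free factor that contains the first syllable of $\nu$ does not change. Just after $h$ this factor is $N_{hH}$, and on $\zeta$ it is $N_H$. Hence $h\in H$.

\smallskip
\emph{Step 2: for some $T\ge r$, the point $\gamma(T)$ is a vertex within $D'$ of $\beta_n$, where $D'$ depends only on $(q,Q)$.}
By Lemma~\ref{lem:morse}, the part of $\gamma$ from $\gamma(r)$ to $h$ is uniformly close to a uniform quasi-geodesic in $X_1$. It starts in the coset $p_nA$. This coset meets $\widetilde\Sigma_0$ in the tree $p_nE$. Since $h\in\widetilde Z$, the gate $h'$ of $h$ in $p_nA$ lies in $\widetilde Z\cap p_nE$. So $h'\in\beta_n$, by Lemma~\ref{lem:Z}(3).

We now use \eqref{eq:relhyp} and \cite[Lemma 1.15]{Sis13}. By that lemma, if the nearest point projections of two points to a peripheral coset are far enough apart, then any quasi-geodesic between the points passes close to both projections. The bounds depend only on the group and on the quasi-geodesic constants. So either $\gamma(r)$ is uniformly close to $h'$, or a later point of $\gamma$ is.

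\smallskip
\emph{Step 3: if $n$ is large in terms of $q$, then $r$ is bounded.}
For a vertex $u$, let $\phi(u)$ be the norm of its gate in $\beta_n$. Then $|u|=\phi(u)+d(u,\beta_n)$, and $\phi$ changes by at most $1$ along an edge. Let $k_i$ be the norm of the terminal vertex of the $2i$-th odd edge of $\beta_n$. By \eqref{eq:beta},
\begin{equation}\label{eq:ki}
k_i\le n+1+2i+2^{2i/n}.
\end{equation}
Let $\tau_i$ be the first time at which $\gamma$ is at a vertex with $\phi=k_i$. On $\alpha_n$ we have $\phi\le n+1<k_1$, so $\tau_1\ge r$. For large $r$, Step 2 gives $\phi(\gamma(T))\ge k_1$. Let $m$ be the largest index with $k_m\le\phi(\gamma(T))$. Then
\[
\tau_m\le T\le q(k_{m+1}+D'+Q).
\]

If $e$ is odd, the neighbors of $e^+$ in the link of $\Sigma_2$ are the ends of $y_e'$ and interior vertices of long arcs. None of them is adjacent to any $a_j^-$. So Lemma~\ref{lem:gate} applies at the terminal vertex of the $(2i+1)$-st odd edge. For $i<m$ it gives
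\[
\tau_i/q-Q\le|\gamma(\tau_i)|=k_i+d(\gamma(\tau_i),\beta_n)\le k_i+q(\tau_{i+1}-\tau_i).
\]
With $\theta=q^2/(q^2+1)$, we get $\tau_i\le\theta\tau_{i+1}+k_i+Q$. Therefore
\[
r\le\tau_1\le\theta^{m-1}q(k_{m+1}+D'+Q)+\sum_{i\ge1}\theta^{i-1}(k_i+Q).
\]
If $2^{2/n}\theta<1$, then by \eqref{eq:ki} the right side is bounded independently of $m$ and $r$. Since $r$ is arbitrary, we must have $2^{2/n}\ge1+q^{-2}$. This bounds $n$ in terms of $K$.
\end{proof}

Put $L=\langle x\rangle$ and $L_n'=p_n\langle y\rangle$. These lines contain $\zeta$ and the tail of $\alpha_n$.

\begin{lem}\label{lem:push}
Proposition~\ref{prop:key} also holds in $X_3$. Parts (2) and (3) remain true there with $L$ and $L_n'$ in place of $\zeta$ and $\alpha_n$.
\end{lem}

\begin{proof}
Part (1) persists because $X_2$ is convex in $X_3$. Let $\sigma$ be a $K$--escaping path in $X_3$ with endpoints in $X_2$. We show that a $3K$--escaping path in $X_2$ has the same endpoints. After deleting loops, $\sigma$ makes finitely many excursions out of $X_2$. Each leaves and returns through the same hyperplane dual to $c$--edges. So its endpoints $u,v$ lie on one coset of $\langle x\rangle$ or $\langle y\rangle$. This line is a coordinate line of a convex flat of $\widetilde\Sigma_2$, namely a coset of $\langle x,x_e\rangle$ or of $\langle y,a_0\rangle$.

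On this flat, the norm is a constant plus the $\ell^1$--distance to the gate of $\go$. So in one of the two directions perpendicular to the line, the norm grows at unit speed. Replace the excursion by the other three sides of the square erected on $[u,v]$ in that direction. This multiplies its length by at most $3$. On the first side the norm grows at unit speed, and on the other two it is at least $|v|$. Hence the new path is $3K$--escaping. This proves (2) and (3) in $X_3$.

The lines $L$ and $L_n'$ lie in convex flats. So two far points of equal norm on one of them are joined by a uniformly escaping path. The last claim follows from (E1).
\end{proof}

\subsection{Classes without uniform representatives}
We now work in $X_3$. Fix $n$, and put
\[
g=cp_n^{-1},\qquad L_i=g^iL,\qquad L_i^+=g^i\zeta\qquad(i\in\Z).
\]
The line $gL_n'=c\langle y\rangle$ runs parallel to $L_0$ at distance $1$, since $x^kc=cy^k$. By Lemma~\ref{lem:push} and (E3), we have the following.
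\begin{itemize}
\item[(a)] There is $K=K(n)$ with $L_i^+\to_KL_{i+1}^+$ for all $i$. The paths can be taken to start with a $c$--edge and then to stay in $g^{i+1}X_2$.
\item[(b)] $L_{i+1}\not\to L_i$ for all $i$.
\item[(c)] Given $K_0$, we have $L_0\not\to_{K_0}L_1$ if $n$ is large enough.
\end{itemize}

The spaces $g^iX_2$ correspond to the consecutive vertices of a line in the Bass--Serre tree of the HNN extension $G_3$. So the hyperplane $J_i$ dual to the $c$--edges that leave $L_i$ separates the spaces $g^jX_2$ with $j\le i$ from those with $j>i$. Any path that crosses $J_i$ meets $L_i$.

We also have $x^{-k}gx^l=c\cdot y^{-k}p_n^{-1}x^l$, and the word $y^{-k}p_n^{-1}x^l$ labels a convex geodesic. So $d(x^k,L_1)\ge|k|$. For every vertex $u\in L_i$ with $i\ge0$, it follows that
\begin{equation}\label{eq:lines}
|u|\le i|g|+d(u,L_{i+1}).
\end{equation}

\begin{prop}\label{prop:one}
For every $(q_0,Q_0)$ there is a ray $\alpha$ in $X_3$ such that no $(q_0,Q_0)$--ray $\alpha'$ satisfies $\alpha\preceq\alpha'$.
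\end{prop}

\begin{proof}
Choose $n$ so that (c) holds for $K_0=4q_0^2$. We build an infinite path $\sigma$ from $\go$, parametrized by arc length. It runs along $L_0^+$, takes a path as in (a) to $L_1^+$, runs outward along $L_1^+$, takes a path as in (a) to $L_2^+$, and so on. Let $u_i$ be the time at which it leaves $L_i^+$.

Far along each $L_i^+$ the norm grows at unit speed. So we can take $u_i$ so large that $2^i\le u_i\le2|\sigma(u_i)|$, and that the next path lands in the part of $L_{i+1}^+$ where the norm grows at unit speed. Then $u\le2K|\sigma(u)|$ for all $u$. The path $\sigma$ crosses each $J_i$, $i\ge0$, exactly once, just after time $u_i$. By Lemma~\ref{lem:straight} there is a ray $\alpha$ that meets $\sigma$ in an unbounded set.

Suppose that $\alpha\preceq\alpha'$, where $\alpha'$ is a $(q_0,Q_0)$--ray. By Lemma~\ref{lem:crit}, (E1) and (E2), we have $\sigma\to_{K'}\alpha'$ for some $K'$.

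First, $\alpha'$ meets every $L_i$ with $i\ge0$. Otherwise it never crosses $J_i$. The escaping paths from far points of $\sigma$ to $\alpha'$ would then cross $J_{i+1}$ and later $J_i$, contrary to (b). Let $t_i$ be the first time at which $\alpha'$ meets $L_i$.

Second, $t_i/i$ is unbounded. Suppose not. For large $u$, let $\Gamma$ be the path that consists of an initial part of $\sigma$ of length at least $u$, a $K'$--escaping path to $\alpha'$, and a tail of $\alpha'$. It is $K''$--escaping, with $K''$ independent of $u$. Parametrize it by arc length, and let $\tau_i$ be its first hitting time of $L_i$. By \eqref{eq:lines},
\[
\tau_i\le K''\bigl(i|g|+\tau_{i+1}-\tau_i\bigr),\qquad\text{so}\qquad\tau_i\le\theta\bigl(\tau_{i+1}+i|g|\bigr),\quad\theta=\frac{K''}{K''+1}.
\]
Since $\Gamma$ ends along $\alpha'$, we have $\tau_m=O(m)$, and so $\theta^m\tau_m\to0$. Iterating gives $\tau_i\le C(i+1)$, with $C$ independent of $u$. But $\tau_{i+1}\ge2^i$ as soon as $u\ge u_i$. This is a contradiction for large $i$.

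Now pass to a subsequence with $t_i/i\to\infty$. By (E2), the path $\alpha'[t_i,t_{i+1}]$ is $2q_0^2$--escaping for large $i$ in this subsequence. Since $|g^i|\le i|g|$, (E3) shows that its translate by $g^{-i}$ is $4q_0^2$--escaping. These translates join $L_0$ to $L_1$, and the norms of their initial points tend to infinity. This contradicts (c).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G$ be the fundamental group of the cover in Lemma~\ref{lem:special}. It acts geometrically on $X_3$, so it suffices to prove (1)--(3) for $X_3$. Part (1) follows from Proposition~\ref{prop:one}.

By Lemmas~\ref{lem:push} and~\ref{lem:crit}, the classes of the geodesic rays $\alpha_n$ lie strictly below $[\zeta]$. Let $\zeta'$ be any representative of $[\zeta]$. Suppose that, for one pair $(q,Q)$, every $\alpha_n$ can be $(q,Q)$--redirected to $\zeta'$ at every radius. Then $\alpha_n\to_{2q^2}\zeta'$ for all $n$. Continue these paths along $\zeta'$, and then along paths that realize $\zeta'\to\zeta$. By (E1) and (E2), $\alpha_n\to_K\zeta$ with $K$ independent of $n$. This contradicts Lemma~\ref{lem:push} and proves (2).

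For (3), fix $n$ and let $\zeta_i$ be a ray that ends along $L_i^+$. By (a) and (b), the classes $[\zeta_i]$, $i\in\Z$, are strictly increasing.

Compact special groups are hierarchically hyperbolic \cite{BHS17}. The two ends of $s_0$ are at distance at least $5$ in the link of $\Sigma_3$, so the axis of $s_0$ bounds no flat half-plane. Thus $G$ contains a rank one element. As $G$ is not virtually cyclic, it is acylindrically hyperbolic \cite{Sis18,Osi16}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use $\Sigma_4$. Since $X_3$ is convex in $X_4$, we still have $\zeta_i\preceq\zeta_{i+1}$. Suppose that $\zeta_{i+1}\preceq\zeta_i$ in $X_4$. By Lemma~\ref{lem:morse}, the redirecting rays stay uniformly close to $X_3$. Their images under the gate map show that $L_{i+1}\to L_i$ in $X_3$, contrary to (b). So $P(X_4)$ contains a chain of order type $\Z$.

For the upper bound on divergence, let $u,v$ be vertices of norm at most $R$. Join them by two geodesics through $\go$. For each of the at most $2R+1$ vertices $w$ of this path, choose a point of norm $R$ on the line $w\langle z\rangle$. List these points in order, with $u$ added at the start and $v$ at the end. Consecutive points lie in a common $z$--block or convex flat. On a convex subcomplex, the norm is a constant plus the distance to the gate of $\go$. So by Lemma~\ref{lem:wide}(1), consecutive points are joined by paths of length at most $4R$ and norm at least $\min\{|u|,|v|\}/2$. The total length is $O(R^2)$.

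For the lower bound, let $Y=\langle s_0\rangle$. The two ends of $s_0$ have no common neighbor in the link of $\Sigma_4$. Consider a path from $s_0^{-R}$ to $s_0^R$ on which the norm is at least $R/2-2$. It passes, in order, through vertices with gates $s_0^{2i}$ for $|2i|\le R/4$. Each of them is at distance at least $R/4-2$ from $Y$. By Lemma~\ref{lem:gate}, consecutive ones are at distance at least $R/2-4$. So for large $R$ the length of the path is at least a constant multiple of $R^2$.
\end{proof}

\begin{thebibliography}{DMS10}

\bibitem[Ago13]{Ago13} I.~Agol. \textit{The virtual Haken conjecture}. With an appendix by I.~Agol, D.~Groves and J.~Manning. Doc. Math., 18:1045--1087, 2013.

\bibitem[BHS17]{BHS17} J.~Behrstock, M.~Hagen, A.~Sisto. \textit{Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups}. Geom. Topol., 21(3):1731--1804, 2017.

\bibitem[Bow12]{Bow12} B.~Bowditch. \textit{Relatively hyperbolic groups}. Internat. J. Algebra Comput., 22(3):1250016, 2012.

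\bibitem[CK00]{CK00} C.~Croke, B.~Kleiner. \textit{Spaces with nonpositive curvature and their ideal boundaries}. Topology, 39(3):549--556, 2000.

\bibitem[CK02]{CK02} C.~Croke, B.~Kleiner. \textit{The geodesic flow of a nonpositively curved graph manifold}. Geom. Funct. Anal., 12(3):479--545, 2002.

\bibitem[Dah03]{Dah03} F.~Dahmani. \textit{Combination of convergence groups}. Geom. Topol., 7:933--963, 2003.

\bibitem[DMS10]{DMS10} C.~Dru\c{t}u, S.~Mozes, M.~Sapir. \textit{Divergence in lattices in semisimple Lie groups and graphs of groups}. Trans. Amer. Math. Soc., 362(5):2451--2505, 2010.

\bibitem[Ger92]{Ger92} S.~Gersten. \textit{Bounded cocycles and combings of groups}. Internat. J. Algebra Comput., 2(3):307--326, 1992.

\bibitem[HW08]{HW08} F.~Haglund, D.~Wise. \textit{Special cube complexes}. Geom. Funct. Anal., 17(5):1551--1620, 2008.

\bibitem[Kec95]{Kec95} A.~Kechris. \textit{Classical descriptive set theory}. Graduate Texts in Mathematics 156. Springer, 1995.

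\bibitem[MN24]{MN24} A.~Margolis, H.~T.~Nguyen. \textit{Quasi-isometric rigidity of extended admissible groups}. arXiv:2401.03635.

\bibitem[NR97]{NR97} W.~Neumann, L.~Reeves. \textit{Central extensions of word hyperbolic groups}. Ann. of Math. (2), 145(1):183--192, 1997.

\bibitem[Ngu25]{Ngu25} H.~T.~Nguyen. \textit{Quasi-redirecting boundaries of groups with linear divergence and 3-manifold groups}. arXiv:2505.06790.

\bibitem[NQ25]{NQ25} H.~T.~Nguyen, Y.~Qing. \textit{Quasi-redirecting boundaries of non-positively curved groups}. arXiv:2503.22994.

\bibitem[Osi16]{Osi16} D.~Osin. \textit{Acylindrically hyperbolic groups}. Trans. Amer. Math. Soc., 368(2):851--888, 2016.

\bibitem[QR24]{QR24} Y.~Qing, K.~Rafi. \textit{The quasi-redirecting boundary}. arXiv:2406.16794.

\bibitem[Rip82]{Rip82} E.~Rips. \textit{Subgroups of small cancellation groups}. Bull. London Math. Soc., 14(1):45--47, 1982.

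\bibitem[Sis13]{Sis13} A.~Sisto. \textit{Projections and relative hyperbolicity}. Enseign. Math. (2), 59:165--181, 2013. The lemma used here is Lemma 1.17 in arXiv:1010.4552.

\bibitem[Sis18]{Sis18} A.~Sisto. \textit{Contracting elements and random walks}. J. Reine Angew. Math., 742:79--114, 2018.

\bibitem[Tra19]{Tra19} H.~C.~Tran. \textit{On strongly quasiconvex subgroups}. Geom. Topol., 23(3):1173--1235, 2019.

\bibitem[Wis98]{Wis98} D.~Wise. \textit{Incoherent negatively curved groups}. Proc. Amer. Math. Soc., 126(4):957--964, 1998.

\bibitem[Wis12]{Wis12} D.~Wise. \textit{From riches to raags: 3-manifolds, right-angled Artin groups, and cubical geometry}. CBMS Regional Conference Series in Mathematics 117. Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
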